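\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newcommand{\eqx}{\textrm{EQx}}
\newcommand{\efx}{\textrm{EFx}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\title{\bfseries Nearly Equitable Allocations by Taking Turns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An allocation of indivisible goods is equitable up to any item (\eqx{}) if no agent, after losing any one of her goods, is better off than another agent. Barman, Bhaskar, Pandit, and Pyne proved that \eqx{} allocations exist under arbitrary monotone valuations and can be found in pseudo-polynomial time.

We give a simpler proof. In round $t=0,1,2,\ldots$, each agent in turn puts her bundle back and claims a minimal set of available goods worth more than $t$. The first agent who cannot do so takes all the available goods, and the resulting allocation is \eqx{}. The proof uses no potential function, lexicographic order, or inductive fairness invariant, and the algorithm never compares two agents. Raising $t$ geometrically gives an approximation scheme.
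\end{abstract}

\section{Introduction}
Equitability is one of the classic criteria for dividing items among agents with different preferences. It asks that all the agents obtain the same value, each as measured by her own valuation~\cite{DS61}. When the items are indivisible this is too much to ask: a single desirable good cannot be given equitably to one of two agents. Equitability up to any item (\eqx{}) therefore tolerates a gap between two agents, provided that deleting any one good from the richer agent's bundle closes it.

For additive valuations, a greedy algorithm finds an \eqx{} allocation~\cite{GMT14}. The main theorem of Barman, Bhaskar, Pandit, and Pyne~\cite[Theorem 1]{BBPP24} dispenses with additivity: if the valuations are monotone, then an \eqx{} allocation exists and can be computed in pseudo-polynomial time. The current work proves this theorem, in full, by a more direct argument.

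\subsection{Our Results and Techniques}
Consider $n$ agents and $m$ goods, with monotone, integral valuations given by value oracles. Write $V_{\min}$ and $V_{\max}$ for the smallest and the largest value that an agent has for the set of all goods.

\begin{itemize}
\item Letting the agents take turns against a rising level yields an \eqx{} allocation in $O(nm(V_{\min}+1))$ time (Theorem~\ref{thm:main}). The bound in~\cite{BBPP24} is $O(m^2nV_{\max})$.
\item With geometrically spaced levels, the same algorithm finds a $(1-\varepsilon)$-\eqx{} allocation in $O\left(\frac{nm}{\varepsilon}\log (V_{\min}+2)\right)$ time (Theorem~\ref{thm:apx}). This also saves a factor of $m$ over~\cite{BBPP24}.
\end{itemize}
To cover all the guarantees of~\cite{BBPP24} for monotone valuations, we include short proofs for weakly well-layered valuations (Theorem~\ref{thm:wwl}) and for chores (Section~\ref{sec:ext}). We claim no new idea in these two parts.

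The earlier proofs are steered by the current allocation. The Add-and-Fix algorithm of~\cite{BBPP24} finds a poorest agent, adds goods until she overtakes a second-poorest agent, and then trims her bundle. Its analysis needs one argument for progress and an induction showing that \eqx{} is preserved. The other known route repeatedly transfers a violating good to a poorer agent. Such a transfer lowers one agent's value, or leaves it unchanged, and need not raise the other's. Progress must therefore be measured in a lexicographic order that accounts for ties and for goods of zero marginal value.

Our simplification is to fix both the target value and the order of moves \emph{in advance}. The target is a loop counter, so termination is immediate. Since the agents move cyclically, their latest claims were made at levels at most one apart, and \eqx{} can be read off from these claims alone. Table~\ref{table:proofs} compares the arguments.

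\begin{table}[ht]
\centering
\small
\begin{tabular}{|p{2.8cm}||p{3.7cm}|p{3.9cm}|p{3.7cm}|}
\hline
 & Choice of move & Termination & Fairness \\
\hline\hline
Add-and-Fix \cite{BBPP24} & Poorest agent, against a second-poorest & Progress claim for the two phases & Induction on iterations \\
\hline
Leximin++ \cite{PR20,BBPP24} & Find a violation and transfer the good & Lexicographic order on values, sizes, and indices & No violation remains \\
\hline
Theorem~\ref{thm:main} & Fixed cyclic order & Loop counter & Each agent's last turn \\
\hline
\end{tabular}
\caption{Proofs that \eqx{} allocations exist under monotone valuations}
\label{table:proofs}
\end{table}

\subsection{Additional Related Work}
Under identical valuations, \eqx{} is the same as envy-freeness up to any item (\efx{}). For this case, Plaut and Roughgarden~\cite{PR20} proved existence through the leximin++ order. They also showed that exponentially many value queries can be necessary, so the running time in Theorem~\ref{thm:main} cannot be made polynomial in $n$ and $m$. Their order is applied to nonidentical valuations in~\cite[Section 4.4]{BBPP24}, where the argument for goods uses only monotonicity. Bil\`o, Loebl, and Vinci~\cite[Theorem 6.1]{BLV25} give a local search for instances with both goods and chores, which yields \eqx{} in the monotone case in $O(nmV_{\max})$ time. Thus the saving of a factor of $m$ in the exact case was already known.

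The step of taking a minimal sufficiently valuable set is not ours. Chaudhury, Kavitha, Mehlhorn, and Sgouritsa~\cite{CKMS21} use minimal envied subsets, together with a welfare potential, to reprove \efx{} existence for identical valuations. Similar trimming forms the Fix phase of Add-and-Fix, which originates in~\cite{BNV23}, and appears in recent work of Huang and Teh~\cite[Appendix C.7]{HT26}. Hosseini et al.~\cite{HHSY25} certify equitability up to \emph{one} item by a common threshold, which they call a lower witness; inequality~\eqref{eq:level} below is its analog for \eqx{}. A search over a common target value is also familiar from equitable cake cutting~\cite{CP12}. Our contribution is the fixed schedule of levels and turns, which makes the progress arguments unnecessary.

\section{Notation and Preliminaries}
A fair division instance has agents $N=\{1,\ldots,n\}$, a set $M$ of $m\ge 1$ goods, and a valuation $v_i:2^M\to\mathbb{Z}$ with $v_i(\emptyset)=0$ for each agent $i$. Except in Section~\ref{sec:ext}, the valuations are \emph{monotone}: $v_i(S)\le v_i(T)$ whenever $S\subseteq T$. A query for a value $v_i(S)$ counts as one step. We write $V_{\min}:=\min_i v_i(M)$. A set $S$ is a \emph{minimal} set worth more than $t$ to agent $i$ if $v_i(S)>t$ and $v_i(T)\le t$ for all $T\subsetneq S$.

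\paragraph{Equitability.} An allocation $(A_1,\ldots,A_n)$ is a partition of all of $M$ into possibly empty bundles. It is \eqx{} if
\[
v_j(A_j\setminus\{g\})\le v_i(A_i)\qquad\text{for all } i,j\in N \text{ and all } g\in A_j .
\]
As in~\cite{BBPP24}, this includes goods $g$ of zero marginal value.

\section{Monotone Valuations}
In Algorithm~\ref{alg:turns}, we call $t$ the \emph{level} and a set chosen in Line~\ref{line:claim} a \emph{claim}. The agent who executes Line~\ref{line:close} is the \emph{closing agent}.

\begin{algorithm}[ht]
\caption{Taking Turns}
\label{alg:turns}
\textbf{Input}: A fair division instance with monotone valuations.\\
\textbf{Output}: An \eqx{} allocation.
\begin{algorithmic}[1]
\STATE Start with all bundles empty.
\FOR{$t=0,1,2,\ldots$} \label{line:levels}
  \FOR{$i=1,\ldots,n$}
    \STATE Let $S=M\setminus\bigcup_{j\ne i}A_j$. \COMMENT{Agent $i$'s own goods and the unassigned ones.}
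    \STATE If $v_i(S)\le t$, set $A_i\gets S$ and \textbf{return} $(A_1,\ldots,A_n)$. \label{line:close}
    \STATE Otherwise, set $A_i$ to be a minimal subset of $S$ worth more than $t$ to agent $i$. \label{line:claim}
  \ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
Every instance with monotone valuations admits an \eqx{} allocation, and Algorithm~\ref{alg:turns} finds one in $O(nm(V_{\min}+1))$ time.
\end{theorem}

\begin{proof}
Agent $i$ cannot make a claim at level $v_i(M)$, so the algorithm stops at some level $t\le V_{\min}$. The closing agent takes every good that the others do not hold, so the output is an allocation. It is \eqx{} because, for all agents $i,j$ and all $g\in A_j$,
\begin{equation}
\label{eq:level}
v_j(A_j\setminus\{g\})\ \le\ t\ \le\ v_i(A_i).
\end{equation}

\noindent\emph{Left inequality.} If $j$ is the closing agent, her entire bundle is worth at most $t$. Otherwise, $A_j$ is a minimal set worth more than some level $s\le t$, so $v_j(A_j\setminus\{g\})\le s$.

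\smallskip
\noindent\emph{Right inequality.} This is trivial if $t=0$. Otherwise, agent $i$ made her latest claim at level $t-1$ or $t$, so by integrality it is worth at least $t$. Her bundle still contains this claim, even if she is the closing agent.

\smallskip
\noindent\emph{Running time.} There are at most $n(V_{\min}+1)$ turns. Each takes $O(m)$ steps: scan $S$ once, discarding every good whose removal keeps the value above $t$. The result is minimal, since by monotonicity a good that could not be discarded from a set cannot be discarded from a subset of it.
\end{proof}

\subsection{Weakly Well-Layered Valuations}
For the following class of valuations, \cite[Theorem 2]{BBPP24} obtains polynomial time.

\begin{definition}[\cite{GHH23}]
An ordering $g_1,\ldots,g_k$ of a set $X\subseteq M$ is \emph{greedy} for $v$ if each $g_s$ maximizes $v(\{g_1,\ldots,g_{s-1},g\})$ over $g\in\{g_s,\ldots,g_k\}$. The valuation $v$ is \emph{weakly well-layered} if, for every $X$ and every greedy ordering of $X$, each prefix has the largest value among the subsets of $X$ of its size.
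\end{definition}

Here the greedy rule for additive valuations~\cite{GMT14} suffices. The observation about prefixes below is the one used in~\cite{GHH23,BBPP24}.

\begin{theorem}
\label{thm:wwl}
If all valuations are monotone and weakly well-layered, then an \eqx{} allocation can be found in $O(m(m+n))$ time.
\end{theorem}

\begin{proof}
Start with empty bundles. While goods remain, let an agent of minimum current value add a remaining good that raises her value the most. This takes $m$ iterations of $O(m+n)$ steps each.

Suppose agent $j$ picks $g_1,\ldots,g_k$, in this order. When she picked $g_s$, all of $g_s,\ldots,g_k$ were available, so this is a greedy ordering of $A_j$. Hence $v_j(A_j\setminus\{g\})\le v_j(A_j\setminus\{g_k\})$ for every $g\in A_j$. The right side was the minimum value among the agents just before she picked $g_k$. Values never fall, so it is at most $v_i(A_i)$ for every agent $i$.
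\end{proof}

\subsection{Approximate \eqx{} Allocations}
An allocation is $(1-\varepsilon)$-\eqx{} if $(1-\varepsilon)\,v_j(A_j\setminus\{g\})\le v_i(A_i)$ for all $i,j\in N$ and $g\in A_j$. To find one, we let Line~\ref{line:levels} of Algorithm~\ref{alg:turns} run through the increasing sequence of levels
\[
t_0=0,\qquad t_{r+1}=\left\lfloor \frac{t_r+1}{1-\varepsilon}\right\rfloor .
\]

\begin{theorem}
\label{thm:apx}
For monotone valuations and $\varepsilon\in(0,1)$, the modified algorithm finds a $(1-\varepsilon)$-\eqx{} allocation in $O\left(\frac{nm}{\varepsilon}\log (V_{\min}+2)\right)$ time.
\end{theorem}

\begin{proof}
We have $t_{r+1}+1>(t_r+1)/(1-\varepsilon)\ge e^{\varepsilon}(t_r+1)$, and hence $t_r+1\ge e^{\varepsilon r}$. The algorithm stops no later than the first level that is at least $V_{\min}$. It thus uses at most $1+\lceil \varepsilon^{-1}\ln(V_{\min}+1)\rceil$ levels, each in $O(nm)$ time.

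Suppose it stops at level $t_r$. Exactly as in Theorem~\ref{thm:main}, $v_j(A_j\setminus\{g\})\le t_r$ for all $j$ and $g\in A_j$. If $r=0$, we are done. Otherwise, each bundle $A_i$ contains a claim made at level $t_{r-1}$ or $t_r$, so $v_i(A_i)\ge t_{r-1}+1\ge(1-\varepsilon)t_r$.
\end{proof}

\section{Extensions}
\label{sec:ext}

\paragraph{Chores.} If the valuations are monotone nonincreasing, so that all items are chores, \eqx{} requires $v_i(A_i\setminus\{c\})\ge v_j(A_j)$ for all $i,j\in N$ and $c\in A_i$. This is precisely the condition for goods under the nondecreasing valuations $-v_i$. Hence Theorem~\ref{thm:main} applies after negation, and so does Theorem~\ref{thm:wwl} when each $-v_i$ is weakly well-layered. The approximate condition $v_i(A_i\setminus\{c\})\ge(1+\varepsilon)v_j(A_j)$ follows from Theorem~\ref{thm:apx} with parameter $\varepsilon/(1+\varepsilon)$.

\paragraph{Real values.} Existence does not need integrality. List the distinct numbers $v_i(S)$, over all $i$ and $S$, as $0=x_0<x_1<\cdots<x_K$, and replace each $x_k$ by $k$. All comparisons between values are preserved. The new instance is therefore monotone and integral, and it has the same \eqx{} allocations.

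\section{Conclusion and Future Work}
Under monotone valuations, an \eqx{} allocation arises when the agents take turns claiming minimal bundles against a rising level. An agent needs to know only the level, the available goods, and her own valuation.

The proof relies on the fact that the leftover goods cannot hurt the closing agent. This fails when goods and chores are mixed. It would be interesting to know whether a fixed schedule can also replace the lexicographic arguments that~\cite{BBPP24} use for such instances.

\end{document}
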